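# EXISTENCE AND RIGIDITY OF MULTI-GAUSSONS WITH EQUAL VELOCITIES FOR THE LOGARITHMIC NLS EQUATION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The known multi-solitons of the focusing logarithmic Schrödinger equation have pairwise distinct velocities. For every $N\ge2$, we construct solutions that split into $N$ identical Gaussons with the same velocity, whose centers satisfy
$$x_{j+1}(t)-x_j(t)\sim\sqrt{8\log t}\qquad\text{as }t\to+\infty .$$
Conversely, in dimension one, every pure multi-soliton made of identical Gaussons with a common velocity and convergent relative phases obeys this law. No symmetry and no rate of convergence are assumed. The Gaussons must end up in phase, and the phase differences of neighbors equal $\beta(8\log t)^{-1/2}$ at leading order, with one constant $\beta$ for the whole cluster. Every real $\beta$ occurs.

## 1. INTRODUCTION

We study the focusing logarithmic Schrödinger equation
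$$i\partial_tu+\partial_x^2u+u+u\log|u|^2=0,\qquad (t,x)\in\mathbb R\times\mathbb R, \tag{logNLS}$$
introduced in [4]. The linear term is a normalization: $e^{1/2}u$ solves the equation without it. The energy space is $W=\{u\in H^1:\ |u|^2\log|u|^2\in L^1\}$. By [7] (see also [6, Theorem 9.3.4] and [12]), every datum in $W$ generates a unique solution $u\in\mathcal C(\mathbb R,W)$, and any two solutions satisfy
$$\|u(t)-\tilde u(t)\|_{L^2}\le e^{2|t|}\|u(0)-\tilde u(0)\|_{L^2}. \tag{1.1}$$
Three quantities are conserved:

- Mass: $M(u)=\int|u|^2$.
- Energy: $S(u)=\int\big(|\partial_xu|^2-|u|^2\log|u|^2\big)$.
- Momentum: $\Pi(u)=\operatorname{Im}\int\bar u\,\partial_xu$.

Since $S(u)\ge\|\partial_xu\|_{L^2}^2-M(u)\log\|u\|_{L^\infty}^2$, an upper bound on $S$ at fixed mass gives a bound in $H^1$. Besides translations and phase rotations, the equation has the following symmetries:

- Galilean: $u\mapsto e^{i(vx-v^2t)}u(t,x-2vt)$, for $v\in\mathbb R$.
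- Amplitude: $u\mapsto e^{a+2iat}u$, for $a\in\mathbb R$.

The solitary waves, called Gaussons, are the images under these symmetries of the stationary solution
$$G(x)=e^{-x^2/2},\qquad M(G)=S(G)=m:=\sqrt\pi .$$
They are orbitally stable [1, 5].

### 1.1. Main result.

We are interested in Gaussons that share the same amplitude and the same velocity. By the symmetries, we may take them to be translates of $G$, up to phases.

**Definition.** Let $N\ge2$. A solution $u\in\mathcal C(\mathbb R,W)$ is an *$N$-cluster* if $S(u)\le NS(G)$ and there are real constants $\theta_j^\infty$ and real functions $\gamma,\tilde x_1,\dots,\tilde x_N$ such that, as $t\to+\infty$,
$$\Big\|u(t)-e^{i\gamma(t)}\sum_{j=1}^Ne^{i\theta_j^\infty}G(\cdot-\tilde x_j(t))\Big\|_{L^2}\to0,\qquad \tilde x_{j+1}(t)-\tilde x_j(t)\to+\infty. \tag{1.2}$$

The condition on $S$ says that the remainder carries no energy. For large $t$, let $R=R(t)$ be the large root of $R^3e^{-R^2/4}=\sqrt\pi\,t^{-2}$, so that
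$$R(t)^2=8\log t+6\log(8\log t)-2\log\pi+o(1).$$

**Main Theorem** (Multi-Gaussons with equal velocities). *Let $N\ge2$.*

(i) Rigidity. *Let $u$ be an $N$-cluster. Then all the $\theta_j^\infty$ are equal modulo $2\pi$. Moreover, there exist $\beta=\beta(u)\in\mathbb R$ and $\mathcal C^1$ functions $x_j,\theta_j$ such that $\sum_jx_j$ and $\sum_j\theta_j$ converge and, as $t\to+\infty$,*
$$\Big\|u(t)-\sum_{j=1}^Ne^{i\theta_j(t)}G(\cdot-x_j(t))\Big\|_{H^1}\lesssim\frac1{t\sqrt{\log t}}, \tag{1.3}$$
$$x_{j+1}-x_j=R-\frac{2\log\big(j(N-j)\big)}{R}+O(R^{-3}),\qquad\theta_{j+1}-\theta_j=\frac\beta R+O(R^{-2}). \tag{1.4}$$

(ii) Existence. *For every $\beta\in\mathbb R$, there is an $N$-cluster $u$ with $\beta(u)=\beta$.*

The number $\beta(u)$ is unchanged by translations in space and time and by phase rotations. Hence there is a continuum of inequivalent clusters for each $N$. Part (i) also shows that no cluster contains Gaussons of opposite signs.

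**Remark 1.** Multi-Gaussons were constructed by Ferriere [11] under the assumption that the velocities are pairwise distinct. Bensaid [3] treats perturbed nonlinearities under the same assumption. In that case the interactions decay like $e^{-ct^2}$ and do not affect the asymptotic motion. Gaussons at rest were studied numerically in [2], and it is proved in [10] that their sum approximates a solution for a time of the order of their squared distance. To our knowledge, no $N$-cluster was known, even for $N=2$.

**Remark 2.** For power nonlinearities, strong interactions lead to distances of order $\log t$. Such solutions were constructed by Nguyễn [19] for NLS; see also [17] for mass critical NLS and [15] for mass critical gKdV. Rigidity with any number of solitons is known for kink clusters [14] (see [13] for pairs) and for the damped Klein–Gordon equation [9]. The numbers $j(N-j)$ come from a Toda system, as in [9, 14, 18]. Two features distinguish the present problem: the energy is not $\mathcal C^2$, and the relative phases are dynamical variables, which evolve on the time scale $\log\log t$.

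**Remark 3.** If $u_1,\dots,u_d$ solve (logNLS), then $U=e^{d/2}\,u_1\otimes\dots\otimes u_d$ solves $i\partial_tU+\Delta U+U\log|U|^2=0$ in $\mathbb R^d$. Taking each factor to be $G$ or a cluster, we obtain multi-Gaussons with equal velocities in every dimension, located on rectangular grids of any size. We do not address rigidity for $d\ge2$, unequal amplitudes, relative phases without a limit, or uniqueness for a given $\beta$.

Section 2 computes the interactions between Gaussons. Section 3 reduces the dynamics to a differential system; as in [13, 14], the remainder is controlled by energy conservation alone. Sections 3 and 4 then construct clusters by the backward scheme of [16], combined with a topological argument as in [8, 17, 19]. Section 5 proves rigidity and completes the proof of the Main Theorem.

### 1.2. Notation.

We write $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot,\cdot\rangle$ for the Euclidean product. Implicit constants depend on $N$, and also on $\beta$ in the construction and on $u$ in Section 5. We set
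$$g(z)=z\log|z|^2,\qquad f(z)=z+g(z),\qquad K(\rho)=m^{-1}\rho\,e^{-\rho^2/4}.$$
Thus $R^2t^2K(R)=1$. For all $w\in\mathbb C$,
$$|g(1+w)-2\operatorname{Re}w|\lesssim\min(|w|^2,|w|^{3/2}). \tag{1.5}$$

On $\mathbb R^{N-1}$, let $(Ap)_j=2p_j-p_{j-1}-p_{j+1}$, with $p_0=p_N=0$. The matrix $A$ is positive definite, and all entries of $A^{-1}$ are positive. Let $\mathbf 1=(1,\dots,1)$, $\sigma_j=j(N-j)$ and $D_\sigma=\operatorname{diag}(\sigma_j)$. Then $A\sigma=2\cdot\mathbf 1$.

## 2. APPROXIMATE SOLUTION

### 2.1. Modulated Gaussons.

Given real parameters $(a_j,\theta_j,x_j,v_j)_{1\le j\le N}$, set
$$y_j=x-x_j,\qquad P_j=\exp\big(a_j+i\theta_j+iv_jy_j-\tfrac12y_j^2\big),\qquad P=\sum_jP_j,$$
$$r_j=x_{j+1}-x_j,\qquad\varphi_j=\theta_{j+1}-\theta_j,\qquad\kappa_j=K(r_j),\qquad\kappa_0=\kappa_N=0,$$
$$r=\min_jr_j,\qquad\kappa=K(r),\qquad\alpha=\sum_j(|a_j|+|v_j|).$$
We always assume that $r$ is large and $\alpha$ is small. Let $V_j$ be the complex span of $P_j$ and $y_jP_j$. It contains $\partial_xP_j$. Direct computation gives
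$$\partial_x^2P_j+f(P_j)=(2a_j-v_j^2-2iv_jy_j)P_j\in V_j. \tag{2.1}$$
For time dependent parameters, it follows that
$$i\partial_tP_j+\partial_x^2P_j+f(P_j)=(\mu_j+\nu_jy_j)P_j, \tag{2.2}$$
where
$$\mu_j=ia_j'-\theta_j'+v_jx_j'-v_j^2+2a_j,\qquad\nu_j=-v_j'+i(x_j'-2v_j).$$

When the index $j$ is fixed, we write $\zeta_k=P_k/P_j$ and $\zeta=\sum_{k\ne j}\zeta_k$. The identity
$$f(P_jz)=P_j\big[(1+\log|P_j|^2)z+g(z)\big] \tag{2.3}$$
gives, for each $j$, the following form of the interaction term:
$$\mathcal I:=f(P)-\sum_kf(P_k)=P_j\Big[g(1+\zeta)-\sum_{k\ne j}g(\zeta_k)\Big]. \tag{2.4}$$

### 2.2. Nonlinear interactions.

The interactions are concentrated near the midpoints between centers. For $j\ne k$, with $r_{jk}=|x_j-x_k|$ and $y=x-\frac12(x_j+x_k)$, define
$$\Lambda_{jk}=e^{-r_{jk}^2/8}\,e^{-r_{jk}|y|/2}\,(1+r_{jk}|y|),\qquad\Lambda_j=\sum_{k\ne j}\Lambda_{jk}.$$
From the expression of $P_j$ we get
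$$|P_j|\log(1+|\zeta_k|)\lesssim\min(|P_j|,|P_k|)\big(1+\big|\log|\zeta_k|\big|\big)\lesssim\Lambda_{jk}, \tag{2.5}$$
and integration gives
$$\|\Lambda_j\|\lesssim\sqrt\kappa/r,\qquad\|y_j\Lambda_j\|\lesssim\sqrt\kappa. \tag{2.6}$$
We measure errors by
$$\mathcal E_0=\kappa r^{-2}+(\sqrt\kappa+\alpha)\alpha^2 .$$
Note that $\alpha r^2\kappa\le\kappa r^{-2}+r^6\kappa\alpha^2\lesssim\mathcal E_0$.

**Lemma 1** (Interaction estimates). *We have $\|\mathcal I\|\lesssim\sqrt\kappa/r$, $\ |\int y_j\bar P_j\mathcal I|\lesssim r\kappa$, and*
$$\int\bar P_j\mathcal I=m\big(\kappa_je^{i\varphi_j}+\kappa_{j-1}e^{-i\varphi_{j-1}}\big)+\sum_{k\ne j}\operatorname{Re}\int\bar P_jP_k+O(\mathcal E_0), \tag{2.7}$$
$$\operatorname{Re}\int y_j\bar P_j\mathcal I=\frac m2\big(r_j\kappa_j\cos\varphi_j-r_{j-1}\kappa_{j-1}\cos\varphi_{j-1}\big)+O(\mathcal E_0+\kappa/r), \tag{2.8}$$
$$S(P)=m\Big(N+|v|^2-2|a|^2-2\sum_j\kappa_j\cos\varphi_j\Big)+O(\mathcal E_0). \tag{2.9}$$

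*Proof of Lemma 1.* **step 1** Pointwise bounds. Let $\Omega_j$ be the set of points whose nearest center is $x_j$. On $\Omega_j$ we have $|\zeta_k|\le2$. Hence (1.5), (2.4) and (2.5) give, on this set, $|\mathcal I|\lesssim\Lambda_j$ and
$$\bar P_j\mathcal I=\sum_{k\ne j}\Big[2\operatorname{Re}(\bar P_jP_k)+\bar P_jP_k\log|P_j/P_k|^2\Big]+O(\Lambda_j^2). \tag{2.10}$$
In particular, $\|\mathcal I\|\lesssim\sqrt\kappa/r$.

Outside $\Omega_j$ we have $|P_j|\lesssim\Lambda_j$, so $|\bar P_j\mathcal I|\lesssim\Lambda_j\sum_k\Lambda_k$. By (2.6), this region and the error in (2.10) contribute $O(\kappa/r^2)$ to $\int\bar P_j\mathcal I$ and $O(\kappa/r)$ to $\int y_j\bar P_j\mathcal I$.

**step 2** Projections. The terms of (2.10) with $|k-j|\ge2$ contribute $O(\kappa^2)$, since $r_{jk}\ge2r$. For $k=j+1$ and $y=x-\frac12(x_j+x_{j+1})\le0$, we have $y_j=\frac12r_j+y$ and
$$\bar P_jP_{j+1}=e^{-r_j^2/4}e^{-y^2}\big(e^{i\varphi_j}+O(\alpha(r_j+|y|))\big),\qquad\log|P_j/P_{j+1}|^2=2r_j|y|+O(\alpha).$$
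The terms containing $\alpha$ contribute $O(\alpha r^2\kappa)=O(\mathcal E_0)$. Replacing $\Omega_j$ by $\{y\le0\}$ costs $O(\kappa^2)$. The remaining integrals are
$$\int_{-\infty}^0e^{-y^2}\big(2\cos\varphi_j+2r_j|y|e^{i\varphi_j}\big)dy=\sqrt\pi\cos\varphi_j+r_je^{i\varphi_j},$$
$$\int_{-\infty}^0\Big(\frac{r_j}2+y\Big)e^{-y^2}\big(2+2r_j|y|\big)dy=\frac{r_j^2}2-1.$$
Also $\operatorname{Re}\int\bar P_jP_{j+1}=\sqrt\pi e^{-r_j^2/4}\cos\varphi_j+O(\mathcal E_0)$. The case $k=j-1$ is symmetric. This proves (2.7) and (2.8). Taking absolute values in (2.10) gives $|\int y_j\bar P_j\mathcal I|\lesssim r\kappa$.

**step 3** Energy. Integration by parts gives $S(P)=\|P\|^2-\operatorname{Re}\int\bar P(\partial_x^2P+f(P))$. By (2.1),
$$S(P)=m\sum_je^{2a_j}(1-2a_j+v_j^2)+\sum_{j\ne k}\operatorname{Re}\int\bar P_jP_k-\sum_j\operatorname{Re}\int\bar P_j\mathcal I+O(\alpha\kappa).$$
Now (2.9) follows from (2.7). $\square$

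### 2.3. Formal dynamics.

Let $\bar a,\bar\theta,\bar x,\bar v$ denote the averages over $j$ of the real parameters. Define $p,B\in\mathbb R^{N-1}$ by
$$p_j=-\sum_{k\le j}(v_k-\bar v),\qquad B_j=-\sum_{k\le j}(a_k-\bar a).$$
Then $v_{j+1}-v_j=(Ap)_j$ and $|v|^2=\langle Ap,p\rangle+N\bar v^2$, with the same relations for $a$ and $B$. Proposition 5 below justifies the system
$$r_j'\approx2(Ap)_j,\qquad p_j'\approx-r_j\kappa_j\cos\varphi_j,\qquad\varphi'\approx2AB,\qquad B_j'\approx\kappa_j\sin\varphi_j .$$
It has the approximate solution $\kappa_j=\sigma_j(Rt)^{-2}$, $p=\sigma(Rt)^{-1}$, $\varphi=B=0$. The linearization at this solution involves
$$\mathcal L=AD_\sigma,\qquad\mathcal M(z,Y)=(-AY,\ Y-D_\sigma z).$$

**Lemma 2.** *The eigenvalues of $\mathcal L$ are $k(k+1)$, for $1\le k\le N-1$, and $\mathcal L\mathbf 1=2\cdot\mathbf 1$. The eigenvalues of $\mathcal M$ are $k+1$ and $-k$, for $1\le k\le N-1$.*

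*Proof of Lemma 2.* Identify $\mathbb R^{N-1}$ with the polynomials in $j$ of degree at most $N-2$. Since $\sigma_0=\sigma_N=0$, the operator $\mathcal L$ sends $j^{k-1}$ to $k(k+1)j^{k-1}$ plus terms of lower degree. In the variables $(z,AY)$, the matrix $\mathcal M$ splits into $2\times2$ blocks with characteristic polynomials $\lambda^2-\lambda-k(k+1)$. $\square$

We write $\xi=\xi^++\xi^-$ for the splitting of $\mathbb R^{2N-2}$ according to the sign of the eigenvalues of $\mathcal M$. We write $\psi=\psi^0\mathbf 1+\psi^\perp$ for the splitting of $\mathbb R^{N-1}$ along $\mathbf 1$ and the other eigenvectors of $\mathcal L$. These components are measured in norms for which the eigenvectors are orthonormal.

## 3. MODULATION AND BACKWARD UNIFORM ESTIMATES

### 3.1. Decomposition and coercivity.

**Lemma 3** (Modulation). *Suppose that, on a time interval, a solution $u(t)$ is sufficiently close in $L^2$ to sums $\sum_je^{i\tilde\theta_j}G(\cdot-\tilde x_j)$ with sufficiently large gaps. Then*
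$$u=P+\varepsilon,\qquad\int\varepsilon\bar Z=0\quad\text{for all }Z\in V_1+\dots+V_N, \tag{3.1}$$
*with $\mathcal C^1$ parameters. They are unique near $(0,\tilde\theta_j,\tilde x_j,0)$, and their distance to this point is bounded by a constant times the $L^2$ distance above. They depend continuously on $u(t)\in L^2$.*

*Proof of Lemma 3.* The derivatives of $P_j$ with respect to its four parameters form a real basis of $V_j$, and the spaces $V_j$ are almost orthogonal to each other. So the implicit function theorem applies, with uniform constants. By the equation, the pairings of $u(t)$ with $P_j$ and $y_jP_j$ are $\mathcal C^1$ functions of $t$ and of the parameters. This gives the regularity in time. $\square$

We control $\varepsilon$ through a quantity whose weight depends on $\varepsilon$ itself:
$$E=\|\varepsilon\|_{H^1}^2+\int\omega|\varepsilon|^2,\qquad\omega=\log_+\frac1{|P|+|\varepsilon|}.$$
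As in [11], a one-sided Taylor inequality replaces the second order expansion of the energy.

**Lemma 4** (Coercivity). *If (3.1) holds and $\alpha+r^{-1}+\|\varepsilon\|_{L^\infty}$ is small, then*
$$S(u)\ge S(P)+cE-C\kappa r^{-2}. \tag{3.2}$$

*Proof of Lemma 4.* Let $F(z)=|z|^2\log|z|^2$. Write $S(u)=S(P)+dS(P)\varepsilon+\mathcal Q$, where
$$\mathcal Q=\|\partial_x\varepsilon\|^2-\int\!\!\int_0^1(1-\lambda)\,d^2F(P+\lambda\varepsilon)(\varepsilon,\varepsilon)\,d\lambda\,dx,$$
$$d^2F(z)(w,w)=2(1+\log|z|^2)|w|^2+4|z|^{-2}(\operatorname{Re}w\bar z)^2.$$
Taylor's formula is valid because the logarithmic singularity is integrable along segments. By (2.1) and (3.1),
$$dS(P)\varepsilon=-2\operatorname{Re}\int\mathcal I\bar\varepsilon=O(\sqrt\kappa\,\|\varepsilon\|/r).$$
Since $|P+\lambda\varepsilon|\le|P|+|\varepsilon|\le2$, we have the bound, valid pointwise for the integrands,
$$\mathcal Q\ge\|\partial_x\varepsilon\|^2+\int(2\omega-C)|\varepsilon|^2. \tag{3.3}$$
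It therefore suffices to prove that $\mathcal Q\ge\|\varepsilon\|^2$.

Suppose that this fails along a sequence with $\alpha+r^{-1}+\|\varepsilon\|_{L^\infty}\to0$. By (3.3), the functions $e^{-i\theta_j}\varepsilon(\cdot+x_j)/\|\varepsilon\|$ are bounded in $H^1$. After extraction, they converge weakly and locally uniformly to functions $e_j$ with $\int e_jG=\int e_jxG=0$.

Fix $L$ large. Along the sequence, we eventually have $2\omega-C\ge2$ outside $\bigcup_j\{|y_j|\le L\}$. On this union, $P+\lambda\varepsilon$ stays away from zero and the Hessians converge uniformly. Hence
$$1\ge\sum_j\int_{-L}^L\Big(|e_j'|^2+(x^2-1)|e_j|^2-2(\operatorname{Re}e_j)^2\Big)+2\Big(1-\sum_j\int_{-L}^L|e_j|^2\Big).$$
Each $e_j$ is orthogonal to the first two Hermite functions, so $\int(|e_j'|^2+x^2|e_j|^2)\ge5\|e_j\|^2$. Letting $L\to\infty$ gives $1\ge2$, a contradiction. $\square$

### 3.2. Control of the modulation equations.

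Set $\mathcal E=E+\mathcal E_0$.

**Proposition 5** (Reduced system). *There is $\delta>0$ with the following property. Let $u$ be a solution with*
$$M(u)=Nm,\qquad\Pi(u)=0,\qquad S(u)\le m(N+h),\qquad h\ge0.$$
*Assume that (3.1) holds on an interval, with $\alpha+r^{-1}+\|\varepsilon\|+h\le\delta$. Let $\mathfrak e=\kappa+|B|^2+h$. Then*
$$\alpha^2+\mathcal E\lesssim\mathfrak e,\qquad\mathcal E\lesssim\Big(2\sum_j\kappa_j\cos\varphi_j-\langle Ap,p\rangle\Big)_++\frac\kappa{r^2}+|B|^2+h, \tag{3.4}$$
$$r_j'=2(Ap)_j+O(r\kappa+\mathfrak e),\qquad p_j'=-r_j\kappa_j\cos\varphi_j+O\big(\mathcal E+\sqrt{\kappa\mathcal E}\big), \tag{3.5}$$
$$\varphi'=2AB+O(\mathfrak e),\qquad B_j'=\kappa_j\sin\varphi_j+O(\mathcal E), \tag{3.6}$$
$$|\bar x'|+|\bar\theta'|\lesssim r\kappa+\mathfrak e. \tag{3.7}$$

*Proof of Proposition 5.* **step 1** Conservation laws. The solution is bounded in $H^1$, so $\|\varepsilon\|_{L^\infty}$ is small. By (2.9) and (3.2),
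$$cE+|v|^2\le2|a|^2+2\sum_j\kappa_j\cos\varphi_j+h+C\mathcal E_0. \tag{3.8}$$
In particular, $E$ is small. By (3.1), the expansions of $M(u)$ and $\Pi(u)$ have no term linear in $\varepsilon$. They read
$$Nm=m\sum_je^{2a_j}+O(\kappa+E),\qquad 0=m\sum_je^{2a_j}v_j+O(\kappa+E).$$
Thus $|\bar a|+|\bar v|\lesssim\alpha^2+\kappa+E$.

Insert $|a|^2\lesssim|B|^2+\bar a^2$ in (3.8) and absorb the higher order terms. We get $E+\alpha^2\lesssim\mathfrak e$. It follows that $|\bar a|+|\bar v|\lesssim\mathfrak e$ and
$$\mathcal E_0+\bar a^2\lesssim\kappa r^{-2}+\mathfrak e^{3/2}\lesssim\kappa r^{-2}+|B|^2+h.$$
Using (3.8) again, with $|v|^2\ge\langle Ap,p\rangle$, we obtain (3.4).

**step 2** A pointwise inequality. For $\zeta,w\in\mathbb C$ and $\ell=\log(1+|\zeta|)$, we claim that
$$|g(1+\zeta+w)-g(1+\zeta)-2\operatorname{Re}w|\lesssim\ell^2+\ell|w|+\min(|w|^2,|w|^{3/2}). \tag{3.9}$$
If $\frac12\le|\zeta|\le2$, the left side is $O(1+|w|^{3/2})$, which suffices. Otherwise $z=1+\zeta$ satisfies $|z|\ge\frac12$. By (1.5),
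$$\begin{aligned}g(z+w)-g(z)&=w\log|z|^2+z\,g(1+w/z)\\&=w\log|z|^2+2z\operatorname{Re}(w/z)+O\big(\min(|w|^2,|w|^{3/2})\big).\end{aligned}$$
Both $w\log|z|^2$ and $z\operatorname{Re}(w/z)-\operatorname{Re}w$ are $O(\ell|w|)$. This proves (3.9).

**step 3** Nonlinear terms. For $l\in\{0,1\}$, set
$$\mathcal N_j^l=\int\big[f(u)-f(P)-(1+\log|P_j|^2)\varepsilon\big]y_j^l\bar P_j.$$
Let $w=\varepsilon/P_j$. By (3.1), $\int y_j^l|P_j|^2\operatorname{Re}w=0$. So (2.3) gives
$$\mathcal N_j^l=\int y_j^l|P_j|^2\big[g(1+\zeta+w)-g(1+\zeta)-2\operatorname{Re}w\big].$$
By (3.9) and (2.5),
$$|\mathcal N_j^l|\lesssim\int|y_j|^l\big(\Lambda_j^2+\Lambda_j|\varepsilon|+H_j\big),\qquad H_j=\min\big(|\varepsilon|^2,|P_j|^{1/2}|\varepsilon|^{3/2}\big).$$
To bound $\int|y_j|H_j$, we distinguish three regions.

- If $|y_j|>2\min_k|y_k|$, then $|y_j|\ge2r/3$. Young's inequality gives $|y_j|H_j\lesssim|\varepsilon|^2+y_j^4|P_j|^2$. The integral of the last term over this region is $O(r^3e^{-4r^2/9})=O(\kappa/r)$.
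- If $|y_j|\le2\min_k|y_k|$ and $|\varepsilon|\le e^{-y_j^2/4}$, then $|P|+|\varepsilon|\lesssim e^{-y_j^2/8}$. Hence $|y_j|H_j\lesssim(1+\omega)|\varepsilon|^2$.
- If $|\varepsilon|\ge e^{-y_j^2/4}$, then $|y_j|H_j\lesssim|y_j|e^{-y_j^2/8}|\varepsilon|^2\lesssim|\varepsilon|^2$.

Together with (2.6) and $\kappa/r\le\sqrt{\kappa\mathcal E}$, these bounds give
$$|\mathcal N_j^0|\lesssim\mathcal E,\qquad|\mathcal N_j^1|\lesssim\mathcal E+\sqrt{\kappa\mathcal E}. \tag{3.10}$$

**step 4** Equations of the parameters. By (2.2),
$$(i\partial_t+\partial_x^2)\varepsilon=-\big[f(u)-f(P)\big]-\mathcal I-\sum_k(\mu_k+\nu_ky_k)P_k.$$
For $Z=y_j^lP_j$, the same identity gives
$$(i\partial_t+\partial_x^2)Z+(1+\log|P_j|^2)Z-\nu_jy_jZ\in V_j.$$
Differentiating $\int\varepsilon\bar Z=0$, we find
$$\sum_k\int(\mu_k+\nu_ky_k)P_k\bar Z=-\int\mathcal I\bar Z-\mathcal N_j^l+O(|\nu_j|\,\|\varepsilon\|).$$
The term $k=j$ equals $me^{2a_j}\mu_j$ if $l=0$, and $\frac m2e^{2a_j}\nu_j$ if $l=1$. The other terms are $O(r\kappa(|\mu|+|\nu|))$.

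Lemma 1 and (3.10) first give $|\mu|+|\nu|\lesssim r\kappa+\mathcal E$. Since $(\alpha+r\kappa+\|\varepsilon\|)(r\kappa+\mathcal E)\lesssim\mathcal E$, they then give
$$m\mu_j=-\int\bar P_j\mathcal I+O(\mathcal E),\qquad\frac m2\nu_j=-\int y_j\bar P_j\mathcal I+O\big(\mathcal E+\sqrt{\kappa\mathcal E}\big).$$
Take real and imaginary parts, and use (2.7), (2.8) and (3.4):
$$a_j'=\kappa_{j-1}\sin\varphi_{j-1}-\kappa_j\sin\varphi_j+O(\mathcal E),\qquad\theta_j'=2a_j+O(\mathfrak e),$$
$$v_j'=r_j\kappa_j\cos\varphi_j-r_{j-1}\kappa_{j-1}\cos\varphi_{j-1}+O\big(\mathcal E+\sqrt{\kappa\mathcal E}\big),\qquad x_j'=2v_j+O(r\kappa+\mathfrak e).$$
Differences, partial sums and averages of these equations give (3.5)–(3.7). $\square$

### 3.3. Rescaled variables.

Let $s=\log t$ and $\tau=\log R$. A dot denotes $d/ds$. The definition of $R$ gives
$$\dot R=4R^{-1}+O(R^{-3}),\qquad\dot\tau=4R^{-2}+O(R^{-4}).$$
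Define
$$\sigma_je^{z_j}=R^2t^2\kappa_j,\qquad Y=Rt\,p-\sigma,\qquad b=R^2tB,\qquad\eta=R^2t^2\mathcal E,\qquad\hat h=R^2t^2h,$$
and set $\xi=(z,Y)$ and $q=b+D_\sigma\varphi$.

**Lemma 6.** *In the setting of Proposition 5, assume that $t$ is large and that $z,Y,b,\varphi,\hat h$ are bounded. Then*
$$\dot z=-AY+O(R^{-2}),\qquad\dot Y_j=\sigma_j+Y_j-\sigma_je^{z_j}\cos\varphi_j+O\big(R^{-2}+R^{-1}\sqrt\eta\big), \tag{3.11}$$
$$\dot b_j=b_j+\sigma_je^{z_j}\sin\varphi_j+O(\eta+R^{-2}),\qquad\frac{d\varphi}{d\tau}=\frac12Ab+O(R^{-2}), \tag{3.12}$$
*and $\eta\lesssim|\xi|+R^{-2}+\hat h$. Consequently,*
$$\dot\xi=\mathcal M\xi+O\big(|\xi|^2+|\varphi|^2+R^{-2}+R^{-1}(|\xi|+\hat h)^{1/2}\big), \tag{3.13}$$
$$\dot q=q+O\big(|\xi|+|\varphi|^2+R^{-2}+\hat h\big),\qquad\frac{d\varphi}{d\tau}=-\frac12\mathcal L\varphi+O(|q|+R^{-2}). \tag{3.14}$$

*Proof of Lemma 6.* Since $K(r_j)/K(R)=\sigma_je^{z_j}$, we have
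$$r_j=R-\frac2R(\log\sigma_j+z_j)+O(R^{-3}). \tag{3.15}$$
Also $\mathfrak e\lesssim(Rt)^{-2}$, so (3.5) gives $\dot r_j=\frac2R\big(2+(AY)_j\big)+O(t^{-1})$. Inserting this in
$$\dot z_j=2+\frac{2\dot R}R+\Big(\frac1{r_j}-\frac{r_j}2\Big)\dot r_j$$
gives the first equation. The other equations in (3.11)–(3.12) are (3.5)–(3.6) in the new variables.

The bound on $\eta$ follows from (3.4), because $\langle A\sigma,\sigma\rangle=2\sum_j\sigma_j$. Taylor expansion, together with $\dot\varphi=O(R^{-2})$, gives (3.13)–(3.14). $\square$

### 3.4. Uniform backward estimates.

Fix $\beta\in\mathbb R$ and write $R\varphi=\psi=\psi^0\mathbf 1+\psi^\perp$.

**Proposition 7.** *There is $T_0$ with the following property. For every $T>T_0$, there is a solution $u$ with $M(u)=Nm$ and $S(u)\le Nm+CT^{-2}$ that admits the decomposition (3.1) on $[T_0,T]$, with*
$$\alpha+\|\varepsilon\|_{H^1}\lesssim\frac1{Rt},\qquad|\xi|\lesssim R^{-7/4},\qquad|\psi^0-\beta|\lesssim R^{-1/2},\qquad|\psi^\perp|+|\bar x|+|\bar\theta|\lesssim1. \tag{3.16}$$
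*The constants do not depend on $T$.*

*Proof of Proposition 7.* **step 1** Final data. Let $\mathbb D$ be the product of the closed unit balls of the spaces of $\xi^-$ and of $\psi^\perp$. The second factor is a point if $N=2$. For $(\xi^\sharp,\psi^\sharp)\in\mathbb D$, take $u(T)=P$ with
$$\xi^+=0,\quad\xi^-=R^{-7/4}\xi^\sharp,\quad q=0,\quad\psi=\beta\mathbf 1+\psi^\sharp,\quad\bar x=\bar\theta=0.$$
The Jacobian matrix of $(M,\Pi)$ with respect to $(\bar a,\bar v)$ is close to $Nm\operatorname{diag}(2,1)$. So we can choose $\bar a,\bar v=O((RT)^{-2})$, continuously on $\mathbb D$, such that $M=Nm$ and $\Pi=0$.

By (2.9), we may take $h=CR(T)^{-15/4}T^{-2}$. Then $\hat h(t)\lesssim R(t)^{-7/4}$ for $t\le T$.

**step 2** Bootstrap. Let $T^*\ge T_0$ be the smallest time such that, on $[T^*,T]$, the assumptions of Proposition 5 hold and
$$|\xi^\pm|\le R^{-7/4},\qquad|q|\le R^{-3/2},\qquad|\psi^0-\beta|\le1,\qquad|\psi^\perp|\le1. \tag{3.17}$$
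On this interval, (3.4) gives $\alpha+\|\varepsilon\|_{H^1}\lesssim(Rt)^{-1}$. By (3.7), $\bar x$ and $\bar\theta$ are bounded. Lemma 6 gives
$$\dot\xi=\mathcal M\xi+O(R^{-15/8}),\qquad\dot q=q+O(R^{-7/4}),\qquad\frac{d\psi}{d\tau}=\Big(1-\frac12\mathcal L\Big)\psi+O(R^{-1/2}).$$
Integrating backward from $T$ and using Lemma 2, we obtain
$$|\xi^+|\lesssim R^{-15/8},\qquad|q|\lesssim R^{-7/4},\qquad|\psi^0-\beta|\lesssim R^{-1/2}.$$
For $T_0$ large, all the bootstrap conditions are strictly improved, except those on $\xi^-$ and $\psi^\perp$.

**step 3** Topological argument. At a time when $|\xi^-|=R^{-7/4}$, respectively $|\psi^\perp|=1$, Lemma 2 gives
$$\frac d{ds}\big(R^{7/2}|\xi^-|^2\big)\le-2+O(R^{-1/8})<0,\qquad\frac d{d\tau}|\psi^\perp|^2\le-4+O(R^{-1/2})<0.$$
Suppose that $T^*>T_0$ for every point of $\mathbb D$. By these transversality conditions, (1.1) and Lemma 3, the time $T^*$ is continuous on $\mathbb D$ and equals $T$ on $\partial\mathbb D$. The map
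$$(\xi^\sharp,\psi^\sharp)\mapsto(R^{7/4}\xi^-,\psi^\perp)(T^*)$$
is then a continuous retraction of $\mathbb D$ onto $\partial\mathbb D$. This contradicts Brouwer's theorem. Hence $T^*=T_0$ for some final data. $\square$

## 4. COMPACTNESS ARGUMENTS

**Proposition 8.** *For every $\beta\in\mathbb R$, there is an $N$-cluster whose decomposition (3.1) satisfies $\varphi\to0$ and $\psi^0\to\beta$.*

*Proof of Proposition 8.* Let $u_n$ be given by Proposition 7 with $T=n$. These solutions are uniformly bounded in $H^1$. The local mass identity, with a cut-off at scale $L$, gives for $T_0<t_1<n$
$$\int_{|x|\ge2L}|u_n(T_0)|^2\le\int_{|x|\ge L}|u_n(t_1)|^2+\frac{Ct_1}L.$$
By (3.16), the right side is $O(t_1^{-2})$ when $L$ is large depending on $t_1$, uniformly in $n$. Hence a subsequence of $u_n(T_0)$ converges to some $u_0$, strongly in $L^2$ and weakly in $H^1$.

The integral of the positive part of $|u_n|^2\log|u_n|^2$ converges, because the sequence is bounded in $L^\infty$. Fatou's lemma applies to the negative part. Therefore $u_0\in W$ and $S(u_0)\le Nm$.

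Let $u$ be the solution with $u(T_0)=u_0$. By (1.1), $u_n(t)\to u(t)$ in $L^2$ for every $t$. At fixed $t$, the parameters of $u_n(t)$ are bounded, and (3.1) and (3.16) pass to the limit along a subsequence. In particular, (1.2) holds with $\theta_j^\infty=0$. By the uniqueness in Lemma 3, the limit parameters are those of $u(t)$, the phases being taken modulo $2\pi$. $\square$

## 5. RIGIDITY

Let $u$ be an $N$-cluster. By (1.2) and the $H^1$ bound, $M(u)=Nm$ and $\Pi(u)=0$. So Proposition 5 applies for large $t$, with $h=0$ and $\mathfrak e=\kappa+|B|^2$. We know that
$$r\to\infty,\qquad p\to0,\qquad B\to0,\qquad\varphi\to\varphi^\infty,$$
where $\varphi^\infty_j=\theta_{j+1}^\infty-\theta_j^\infty$ modulo $2\pi$.

Set
$$\rho=A^{-1}(r_1,\dots,r_{N-1}),\qquad\chi=A^{-1}(\varphi-\varphi^\infty).$$
The entries of $A^{-1}$ are positive, so each $\rho_j$ is comparable to $|\rho|$, which tends to infinity. The function $r$ is locally Lipschitz, and Proposition 5 gives
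$$\rho'=2p+O(r\mathfrak e),\qquad\chi'=2B+O(\mathfrak e),\qquad|p|+|r'|\lesssim\sqrt{\mathfrak e}, \tag{5.1}$$
$$|p'|+|(rB)'|+|(\sqrt\kappa)'|\lesssim r\mathfrak e. \tag{5.2}$$
Moreover $r\lesssim|\rho|=o(t)$, because $r_j'\to0$ for every $j$.

### 5.1. A monotone quantity.

**Proposition 9.** *We have $\cos\varphi_j^\infty>0$ for every $j$, and*
$$\kappa\asymp(Rt)^{-2},\qquad|p|\lesssim(Rt)^{-1},\qquad|B|\lesssim(R^2t)^{-1}. \tag{5.3}$$

*Proof of Proposition 9.* **step 1** Monotonicity. Let $Q=\{j:\cos\varphi_j^\infty=0\}$. For $j\in Q$ the force degenerates, and we use the exchange of mass instead. Set
$$\iota_j=\operatorname{sign}\cos\varphi_j^\infty\quad(j\notin Q),\qquad\iota_j=\sin\varphi_j^\infty\quad(j\in Q).$$
Let $\kappa^Q=\max_{j\in Q}\kappa_j$ and $\kappa^\flat=\max_{j\notin Q}\kappa_j$, an empty maximum being $0$. By (3.4), $\mathcal E\lesssim\kappa^\flat+|B|^2+o(\kappa)$. Hence (3.5), (3.6) and (5.1) give
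$$\Big(\sum_{j\notin Q}\iota_jp_j\Big)'\le-cr\kappa^\flat+o(r\mathfrak e),\qquad\big(-r\langle A\chi,B\rangle\big)'\le-cr|B|^2+o(r\mathfrak e),$$
$$\Big(-r\sum_{j\in Q}\iota_jB_j\Big)'\le-cr\kappa^Q+Cr(\kappa^\flat+|B|^2)+o(r\mathfrak e).$$
For a large constant $L$, define
$$\mathcal P=L\sum_{j\notin Q}\iota_jp_j-r\sum_{j\in Q}\iota_jB_j-Lr\langle A\chi,B\rangle.$$
For large $t$ we then have
$$-\mathcal P'\asymp r\mathfrak e. \tag{5.4}$$
This function has an approximate primitive,
$$\mathcal V=\frac L2\sum_{j\notin Q}\iota_j\rho_j-\frac r2\sum_{j\in Q}\iota_j\chi_j-\frac L4r\langle A\chi,\chi\rangle.$$
Indeed, by (5.1) and $\chi\to0$,
$$\mathcal V'=\mathcal P+o(|p|)+O(r\mathfrak e),\qquad|\mathcal V|\lesssim|\rho|. \tag{5.5}$$

**step 2** Integrability. We have $|\mathcal P|\lesssim r=o(t)$, so (5.4) gives $\int^tr\mathfrak e=o(t)$. Integrating (5.5), we get $\int^t\mathcal P=o(t)$. Since $\mathcal P$ is monotone, it tends to $0$. Therefore
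$$J(t):=\int_t^\infty r\mathfrak e\,dt'\asymp\mathcal P(t)<\infty.$$
By (5.2), the vector $rB$ has a limit. This limit is zero, because $\chi'=2B+O(\mathfrak e)$, $\chi$ converges and $\int^\infty dt/r=\infty$. Integrating (5.2) and (5.5), we obtain
$$|p|+r|B|+\sqrt\kappa\lesssim J,\qquad\int^tJ\lesssim|\rho(t)|. \tag{5.6}$$

**step 3** Signs. Suppose that $\cos\varphi_j^\infty\le0$ for some $j$. Then (3.5) gives $p_j'\ge-o(r\mathfrak e)$, so $p_j\le o(J)$. By (5.1) and (5.6), $\rho_j\le o(|\rho|)$. This contradicts $\rho_j\asymp|\rho|$. Hence all the $\cos\varphi_j^\infty$ are positive, and $Q$ is empty.

**step 4** Size. It now follows from the definition of $\mathcal P$ and (5.6) that
$$J\lesssim|p|+o(r|B|)\lesssim\sqrt\kappa+o(J).$$
So $J\asymp\sqrt\kappa$ and $|B|\lesssim\sqrt\kappa/r$. In particular $r\asymp\sqrt{\log(1/J)}$ and $-J'\asymp rJ^2$. Therefore
$$\frac d{dt}\,\frac1{J\sqrt{\log(1/J)}}\asymp1.$$
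This gives $J\asymp(t\sqrt{\log t})^{-1}$, and (5.3) follows. $\square$

### 5.2. Convergence to the Toda profile.

**Proposition 10.** *We have $\varphi^\infty\in(2\pi\mathbb Z)^{N-1}$, and $z,Y,b$ tend to $0$.*

*Proof of Proposition 10.* **step 1** All gaps are close to $R$. Let $d_j=r_j-R$ and $X=Rt\,p$. By (5.3), $X$ is bounded and $d_j\ge-C/R$. By (3.5),
$$\dot d_j=\frac2R\big((AX)_j-2+o(1)\big),\qquad\dot X_j=X_j-F_j+o(1),$$
where $F_j=Rt^2r_j\kappa_j\cos\varphi_j\in[0,C]$. Since $X$ is bounded,
$$X_j(s)=\int_s^\infty e^{s-s'}F_j(s')\,ds'+o(1)\ge-o(1).$$
When $d_j\ge0$, we also have $F_j\le r_jK(r_j)/(RK(R))\le e^{-Rd_j/3}$.

Let $L$ be a large constant, and suppose that $d_j\ge L/R$ at some large $s$. Since $|\dot d_j|\lesssim1/R$, we have $Rd_j\ge L/2$ on $[s,s+cL]$. Hence
$$X_j(s)\le e^{-L/6}+Ce^{-cL}+o(1)\le\tfrac14.$$
It follows that $(AX)_j\le\frac12+o(1)$, and so $\frac d{ds}(d_j-L/R)\le-1/R$ at this time. Because $\int^\infty ds/R=\infty$, we conclude that $d_j\le L/R$ for all large $s$. Thus $z$ is bounded, and Lemma 6 applies.

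**step 2** The limit system. Let $\tilde z_j=z_j+\log\cos\varphi_j^\infty$. By (3.11), every limit of translates in $s$ of $(\tilde z,Y)$ is a bounded solution on $\mathbb R$ of
$$\dot{\tilde z}=-AY,\qquad\dot Y_j=Y_j-\sigma_j(e^{\tilde z_j}-1).$$
For such a solution, $\Phi=\frac12\langle A^{-1}\tilde z,\tilde z\rangle$ satisfies
$$\ddot\Phi-\dot\Phi=\langle A^{-1}\dot{\tilde z},\dot{\tilde z}\rangle+\sum_j\sigma_j\tilde z_j(e^{\tilde z_j}-1)\ge c\,\Phi.$$
Since $\Phi$ is bounded on $\mathbb R$, the maximum principle gives $\Phi\equiv0$. Therefore $Y\to0$ and $e^{z_j}\cos\varphi_j\to1$.

**step 3** Phase locking. By step 2,
$$R^2t^2\Big(2\sum_j\kappa_j\cos\varphi_j-\langle Ap,p\rangle\Big)\to2\sum_j\sigma_j-\langle A\sigma,\sigma\rangle=0.$$
So (3.4) gives $\eta\to0$. As $b$ is bounded, (3.12) yields $b_j\to-\sigma_j\tan\varphi_j^\infty$, and then
$$\frac{d\varphi}{d\tau}\to-\frac12\mathcal L\,(\tan\varphi_j^\infty)_j.$$
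This limit is zero, because $\varphi$ converges as $\tau\to\infty$. Since $\mathcal L$ is invertible and $\cos\varphi_j^\infty>0$, the proposition follows. $\square$

### 5.3. End of the proof of the Main Theorem.

We shift the $\theta_j$ by multiples of $2\pi$ so that $\varphi\to0$. Let $\Upsilon=R^{-2}+|\varphi|^2$. Since $\dot\varphi=O(R^{-2})$, we have $\dot\Upsilon=o(\Upsilon)$.

By Young's inequality, for large $s$ the error in (3.13) is at most $\frac18(|\xi^+|+|\xi^-|)+C_0\Upsilon$. By Lemma 2, the bounded function
$$\Theta=|\xi^+|-|\xi^-|-8C_0\Upsilon$$
satisfies $\dot\Theta\ge\frac12\Theta$. Hence $\Theta\le0$. This gives
$$\frac d{ds}|\xi^-|\le-\frac34|\xi^-|+2C_0\Upsilon,$$
and so $|\xi|\lesssim\Upsilon$. Integrating the first equation of (3.14) from infinity gives $|q|\lesssim\Upsilon$. The second one becomes
$$\frac{d\varphi}{d\tau}=-\frac12\mathcal L\varphi+O\big(|\varphi|^2+e^{-2\tau}\big).$$

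The smallest eigenvalue of $\frac12\mathcal L$ is $1$, with eigenvector $\mathbf 1$, and the others are at least $3$. Since $\varphi\to0$, we first get $|\varphi|\lesssim e^{-3\tau/4}$. Duhamel's formula improves this to $|\varphi|\lesssim e^{-\tau}$. A second application gives
$$\varphi=\beta e^{-\tau}\mathbf 1+O(e^{-2\tau})$$
for some $\beta\in\mathbb R$. This is the second estimate in (1.4).

Thus $|\xi|\lesssim R^{-2}$, and (3.15) gives the first estimate in (1.4). By (3.4), $\alpha+\|\varepsilon\|_{H^1}\lesssim(Rt)^{-1}$, which implies (1.3). By (3.7), $\bar x$ and $\bar\theta$ converge. This proves (i).

Finally, the expansion of $\varphi$ shows that $\beta(u)=\lim\psi^0$. Part (ii) therefore follows from Proposition 8. $\square$
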